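\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{fullpage}
\usepackage{enumitem}
\setlist[enumerate]{label=(\arabic*), font=\upshape}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newenvironment{Proof}{\par\noindent\textbf{Proof:}}{\qed\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fl}{\mathbb F_{\ell}}
\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\holim}{holim}

\title{Galois Representation Rings and Milnor $K$-Theory:\\ A Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

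\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Kummer theory recovers the completed multiplicative group of a field with enough roots of unity from the characters of its absolute Galois group. It is natural to ask how much of the arithmetic of the field can be recovered from representations of all dimensions. Carlsson \cite{assembly} proposed an answer in terms of derived completion.

Fix a prime $\ell$ and an algebraically closed field $k$ of characteristic zero. A field $F$ is {\em geometric} if it contains $k$, and $G_F$ will denote its absolute Galois group. For a profinite group $G$, let $R[G]$ and $\bK(k,G)$ be the Grothendieck ring and the $K$-theory spectrum of its continuous finite dimensional representations over $k$. We write $(-)^{\wedge}$ for derived completion \cite{completion} along the dimension map to $\Fl$, and $(-)^{\wedge}_{\ell}$ for $\ell$-adic completion. The main results of Carlsson and Joshua \cite[Theorems 1.1 and 1.2]{CJ} assert that for every geometric field
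\begin{equation}\label{claim}
\pi_i(R[G_F]^{\wedge})\cong K^M_i(F)^{\wedge}_{\ell}
\qquad\mbox{and}\qquad
\bK(k,G_F)^{\wedge}\simeq \bK(F)^{\wedge}_{\ell}.
\end{equation}

Our aim was a simpler proof of (\ref{claim}). We do not give one, because {\em both assertions are false}. They fail for every $\ell$, already on $\pi_1$ and for $F=\mathbb C(t)$.

\begin{Theorem}\label{negative}
Let $F$ be a geometric field with an element $a\neq 0,1$ such that $a$ and $1-a$ are linearly independent in $F^{\times}/F^{\times\ell}$. Then we have the following.
\begin{enumerate}
\item Each of the groups $\pi_1(R[G_F]^{\wedge})$ and $\pi_1(\bK(k,G_F)^{\wedge})$ contains an element of order $\ell$.
\item The groups $K_1^M(F)^{\wedge}_{\ell}$ and $\pi_1(\bK(F)^{\wedge}_{\ell})$ are torsion free, as they are for any geometric field.
\end{enumerate}
The hypothesis holds for every finitely generated extension $F\neq k$ of $k$, and for a field whose absolute Galois group is free pro-$\ell$ of rank two.
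\end{Theorem}

The two sides of (\ref{claim}) are therefore not even abstractly isomorphic. The proof uses character theory of finite $\ell$-groups and one connectivity estimate. It is contained in Sections \ref{rings}--\ref{calculation} and the first half of Section \ref{final}, and makes no use of motivic homotopy theory.

We also prove the part of (\ref{claim}) that survives, this time using the norm residue theorem.

\begin{Theorem}\label{positive}
For every geometric field $F$ there are natural surjections
$$\alpha_F:\pi_*(\bK(k,G_F)^{\wedge})\rightarrow \pi_*(\bK(F)^{\wedge}_{\ell}),
\qquad
\overline{\alpha}_F:\pi_*(R[G_F]^{\wedge})\rightarrow K^M_*(F)^{\wedge}_{\ell}.$$
Moreover, the following conditions are equivalent.
\begin{enumerate}
\item The Sylow pro-$\ell$ subgroups of $G_F$ are abelian.
\item For every finite extension $E/F$, the maps $\alpha_E$ and $\overline{\alpha}_E$ are isomorphisms.
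\item For every finite extension $E/F$, the group $\pi_1(R[G_E]^{\wedge})$ is torsion free.
\end{enumerate}
\end{Theorem}

The map $\alpha_F$ is the representational assembly of \cite{assembly}. It is shown there to be an isomorphism when $G_F$ is abelian and topologically finitely generated, and its surjectivity on $\pi_1$ is noted in general. The positive part of Theorem \ref{positive} is an extension of that argument. Lawson \cite{lawson} describes the completed representation ring of the pro-$\ell$ completion of a finitely generated nilpotent group, and computes it for the Heisenberg group. In the introduction to the arXiv version of \cite{assembly}, Carlsson himself expresses doubt about non-abelian Galois groups, without having a counterexample. We know of no earlier one.

\section{Discussion}

Nothing in this section is used in the proofs.

\subsection{The origin of the torsion class}

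Here is the informal picture behind the proof. The results of \cite{completion} and \cite{lawson} suggest that derived completion replaces a divisible group of characters by a torus. A representation $\Ind_H^G\chi$ can then be deformed to $\Ind_H^G1$ by moving $\chi$. If $H$ is normal of index $\ell$, the latter is a sum of characters, and can in turn be deformed to a trivial representation.

The $\ell$-dimensional Heisenberg representation is induced from two different subgroups, $\Ind_{H_0}^G\chi_0=\Ind_{H_1}^G\chi_1$. This is one of the relations among monomial representations familiar from the work of Langlands and Deligne on local constants \cite[\S 1]{deligne}. It gives two deformations, and hence a loop. We will detect a class of this kind by counting characters of $H_0$ which do not extend to $G$.

\subsection{The rigidity statement}

The proof in \cite{CJ} depends on item (3) of its Section 10, which is quoted from \cite[Theorem 1.1.2]{rigidity}. For a smooth variety $C$ with trivial action, that statement says that $\bK(BG_F\times C)\rightarrow \bK(C_F)$ is an equivalence mod $\ell$. Here $BG_F$ is assembled from the varieties $U/Q$, where $Q$ is a finite quotient of $G_F$ acting freely on an open subset $U$ of a representation, and the complement of $U$ has large codimension.

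This statement can be seen directly to fail. Let $C$ be an elliptic curve and $F=k(C)$. Since
$$\Pic(U/Q\times C)=\mathrm{Hom}(Q,k^{\times})\oplus\Pic(C),$$
any class in $K_0(C_F)/\ell$ coming from $BG_F\times C$ has determinant in the image of $\Pic(C)$. But $\Pic(C_F)/\Pic(C)\cong C(F)/C(k)\cong\mathrm{End}(C)$ is nonzero mod $\ell$. Only a special case of the rigidity statement is needed in \cite{CJ}, so this example by itself exposes just a gap. Theorem \ref{negative} shows that the gap cannot be filled.

\section{Representation Rings of Profinite Groups}\label{rings}

Let $d:R[G]\rightarrow\Z$ be the dimension, and set $I_G=\ker d$ and $J_G=I_G+\ell R[G]$. A {\em character} will always be one dimensional, and $X(G)$ is the group of continuous characters of $\ell$-power order. For a closed subgroup $H$, we regard $R[H]$ as an $R[G]$-module by restriction. We use the following standard facts \cite{serre, galois} without further comment.

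\begin{Proposition} Let $H$ be an open subgroup of a profinite group $G$.
\begin{enumerate}
\item The map $\Ind_H^G$ is $R[G]$-linear. If $H$ is normal, then $(\Ind_H^Gs)|_H=\sum_{g\in G/H}s^g$.
\item The determinant takes sums to products and satisfies $\det(xy)=\det(x)^{d(y)}\det(y)^{d(x)}$. In particular it is trivial on $I_G^2$.
\item If $G$ is pro-$\ell$, every irreducible representation is induced from a character of an open subgroup. Every proper open subgroup is normal of index $\ell$ in a larger one.
\item If $G$ is free pro-$\ell$, so is $H$, and therefore $X(H)$ is divisible.
\end{enumerate}
\end{Proposition}

\begin{Lemma}\label{linear}
Let $H$ be an open subgroup of a profinite group $G$, with $X(H)$ divisible. Then $\chi\mapsto\chi-1$ is a homomorphism $X(H)\rightarrow I_H/I_GI_H$.
\end{Lemma}
\begin{Proof}
Let $B$ be the subgroup of $I_H/I_GI_H$ generated by the elements $\chi-1$. The identity
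$$(\chi\psi-1)-(\chi-1)-(\psi-1)=(\chi-1)(\psi-1)$$
shows that $B$ is closed under multiplication, and that we must prove this multiplication to be zero.

Let $n=[G:H]$, $\psi\in X(H)$, and $W=\Ind_H^G\psi$. For every $h\in H$, the scalar $\psi(h)$ is an eigenvalue of $h$ on $W$. Hence $\sum_i(-1)^i(\Lambda^iW)\,\psi^{n-i}=0$ in $R[H]$. As $\Lambda^iW\equiv\binom ni$ modulo $I_G$, the element $u=\psi-1$ satisfies $u^n\in I_GR[H]$. Thus $u^{n+1}=0$ in $B$.

For a power $q$ of $\ell$, consider the expansion
$$\psi^q-1=qu+\tbinom q2u^2+\cdots+u^q.$$
If $q>n$, the right side lies in $\ell B$. Every element of $X(H)$ is a $q$-th power, so $B=\ell B$. If instead $q$ is the order of $\psi$, we find $qu\in u^2\Z[u]$, and so $q^nu\in u^{n+1}\Z[u]$ vanishes in $B$. Therefore $B$ is an $\ell$-divisible group of $\ell$-power torsion, and $B\otimes B=0$.
\end{Proof}

\begin{Corollary}\label{divisible}
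If $G$ is a free pro-$\ell$ group, then $I_G/I_G^2$ is $\ell$-divisible.
\end{Corollary}
\begin{Proof}
The elements $\Ind_H^G(\chi-1)$, with $H$ open and $\chi\in X(H)$, generate $I_G$ additively. Indeed, they do so together with the elements $\Ind_H^G1-[G:H]$. The latter are redundant by induction on the index, because for $H$ normal of index $\ell$ in $H'$ we have
$$\Ind_H^G1-[G:H]=\sum_{\psi\in X(H'/H)}\Ind_{H'}^G(\psi-1)+\ell\,(\Ind_{H'}^G1-[G:H']).$$
Induction carries $I_GI_H$ into $I_G^2$. By Lemma \ref{linear}, $I_G/I_G^2$ is therefore generated by homomorphic images of the divisible groups $X(H)$.
\end{Proof}

For an ideal $I$ in a commutative ring $R$, we put
$$\kappa(I)=\ker(I\otimes_RI\rightarrow R),$$
where the map is multiplication.

\begin{Lemma}\label{torsion}
For any profinite group $G$, the group $\kappa(I_G)$ is torsion.
\end{Lemma}
\begin{Proof}
Let $w=\sum x_i\otimes y_i$ with $\sum x_iy_i=0$. Choose a finite quotient $Q$ of $G$ with all $x_i\in I_Q$. The regular representation $k[Q]$ annihilates $I_Q$. So $e=|Q|-k[Q]\in I_G$ satisfies $ex_i=|Q|x_i$, and
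$|Q|\,w=\sum ex_i\otimes y_i=e\otimes\sum x_iy_i=0$.
\end{Proof}

\section{Derived Completions in Low Degrees}\label{completions}

Let $A$ be a connective commutative ring spectrum with a ring map $A\rightarrow\Z$. Ordinary rings are identified with their Eilenberg-MacLane spectra, and all smash products are derived. For an $A$-module $M$, the completion $M^{\wedge}$ is the total spectrum of the cosimplicial resolution of $M$ by the monad $\Fl\wedge_A-$. This is the definition used in \cite{completion} and \cite{CJ}.

Let $\bI$ and $\bJ$ be the fibres of $A\rightarrow\Z$ and $A\rightarrow\Fl$. They are connective, and $I=\pi_0\bI$ and $J=\pi_0\bJ$ are the kernels of the corresponding maps on $\pi_0A$. We write $\bI^n$ for the $n$-fold smash power over $A$, and $A/\bI^n$ for the cofibre of $\bI^n\rightarrow A$. The same notation applies to $\bJ$.

Recall that the homotopy groups of an $\ell$-complete spectrum are Ext-$\ell$-complete \cite[\S 2]{bousfield}. Such groups are closed under cokernels and have no nonzero $\ell$-divisible subgroups. In particular, an $\ell$-complete spectrum $Y$ is $n$-connective as soon as $Y/\ell$ is.

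\begin{Proposition}\label{formal} Derived completion has the following properties.
\begin{enumerate}
\item It is functorial in the pair $(A,M)$ and preserves cofibre sequences. It inverts any map inverted by $\Fl\wedge_A-$, and $M\simeq M^{\wedge}$ when $M$ is an $\Fl$-module.
\item $M^{\wedge}\simeq\holim_n\,(A/\bJ^n)\wedge_AM$.
\item If $M$ is connective and $I\cdot\pi_*M=0$, then $M^{\wedge}\simeq M^{\wedge}_{\ell}$.
\end{enumerate}
\end{Proposition}
\begin{Proof}
For (1) see \cite[\S 1 and Proposition 3.2]{completion}, and for (2) see \cite[Proposition 2.14]{MNN}. Each term of the tower in (2) is a finite extension of $\Fl$-modules, so these terms and their limit are $\ell$-complete. For (3) it therefore suffices to show that $N\simeq N^{\wedge}$ for $N=M/\ell$. The groups $\pi_iN$ are killed by $J^2$. Each Postnikov truncation of $N$ is thus a finite extension of $\Fl$-modules, and is equivalent to its completion. By (2), completion lowers connectivity by at most one, and the result follows.
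\end{Proof}

\begin{Proposition}\label{factor}
Suppose that $I/I^2$ and $\pi_1A$ are $\ell$-divisible. Then the natural map $\kappa(I)\rightarrow\kappa(J)$ is a composite of homomorphisms
$$\kappa(I)\rightarrow\pi_1(A^{\wedge})\rightarrow\kappa(J).$$
\end{Proposition}
\begin{Proof}
Let $Y_n=(A/\bI^n)^{\wedge}_{\ell}$ and $Y=\holim_nY_n$. The map $\bI\rightarrow\bJ$ induces a map of towers $Y_n\rightarrow A/\bJ^n$, and so a map $Y\rightarrow A^{\wedge}$.

The fibre of $Y_{n+1}\rightarrow Y_n$ is the $\ell$-completion of $\Z\wedge_A\bI^n$, which is the $n$-th smash power over $\Z$ of $D=\Z\wedge_A\bI$. Since $\pi_0D=I/I^2$ is $\ell$-divisible, $D/\ell$ is $1$-connective. Its $n$-th smash power over $\Fl$ is then $n$-connective, and hence so is the fibre. For $n\geq2$, the map $Y_{n+1}\rightarrow Y_n$ is consequently bijective on $\pi_1$ and surjective on $\pi_2$. The Milnor sequence gives $\pi_1Y\cong\pi_1Y_2$.

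We obtain a homomorphism
$$\pi_1(A/\bI^2)\rightarrow\pi_1Y_2\cong\pi_1Y\rightarrow\pi_1(A^{\wedge}),$$
whose composite with the projection to $\pi_1(A/\bJ^2)$ is the natural map. As $\pi_0\bI^2=I\otimes_{\pi_0A}I$, there is an exact sequence
$$\pi_1A\rightarrow\pi_1(A/\bI^2)\rightarrow\kappa(I)\rightarrow0,$$
and a compatible one for $\bJ$. The image of $\pi_1A$ in $\pi_1Y_2$ is $\ell$-divisible, hence zero. Our homomorphism therefore descends to $\kappa(I)$, and we follow it by $\pi_1(A^{\wedge})\rightarrow\pi_1(A/\bJ^2)\rightarrow\kappa(J)$.
\end{Proof}

\section{A Calculation for the Free Pro-$\ell$ Group}\label{calculation}

In this section $\Gamma$ is the free pro-$\ell$ group on two generators $\sigma$ and $\tau$. We abbreviate $R=R[\Gamma]$, $I=I_{\Gamma}$, and $J=J_{\Gamma}$. Our goal is the following purely algebraic statement.

\begin{Theorem}\label{nonzero}
The map $\kappa(I)\rightarrow\kappa(J)$ is not zero.
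\end{Theorem}

We will construct a homomorphism $J\otimes_RJ\rightarrow\Fl$ which detects it. Let $R_0\subseteq R$ be the subring spanned by the characters. Every open subgroup $H$ of index $\ell$ is normal, and $\Ind_H^{\Gamma}1\in R_0$.

Let $\zeta$ be a primitive $\ell$-th root of unity. On the vector space with basis $\{e_j\}_{j\in\Z/\ell}$, put
$$\sigma e_j=\zeta^je_j,\qquad \tau e_j=e_{j+1}.$$
These operators commute up to the scalar $\zeta$ and generate a finite $\ell$-group, so they define a representation $\rho$ of $\Gamma$. The group $\Gamma$ permutes the $\ell$ eigenlines of $\sigma$ transitively, and likewise those of $\tau$. Let $H_0$ and $H_1$ be the respective stabilizers. They are distinct, since only $H_1$ contains $\tau$. We have
\begin{equation}\label{heisenberg}
\Ind_{H_0}^{\Gamma}\chi_0=\rho=\Ind_{H_1}^{\Gamma}\chi_1
\end{equation}
for suitable characters $\chi_0$ and $\chi_1$.

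Let $\Omega\subseteq X(H_0)$ be the set of characters which do not extend to characters of $\Gamma$. It is stable under conjugation by $\Gamma$ and under multiplication by $X(\Gamma)$. It contains $\chi_0$, for otherwise $\rho$ would be a sum of characters. Consider the $R$-linear map
$$\iota:S=\bigoplus_{[\Gamma:H]=\ell}R[H]\longrightarrow R$$
given by induction on each summand. For $s\in S$, define $\lambda(s)\in\Fl$ to be the sum of the multiplicities of the elements of $\Omega$ in the $H_0$-component of $s$.

\begin{Lemma}\label{lambda} The maps $\iota$ and $\lambda$ have the following properties.
\begin{enumerate}
\item $R=R_0+\iota(S)$ and $\iota(S)\subseteq J$.
\item $\lambda(rs)=d(r)\lambda(s)$ for $r\in R_0$ and $s\in S$.
\item $\lambda(\iota(s)t)=\lambda(\iota(t)s)$ for $s,t\in S$.
\end{enumerate}
\end{Lemma}
\begin{Proof}
An irreducible representation which is not a character is induced from a proper open subgroup, hence from one of index $\ell$. Such induction multiplies dimension by $\ell$. This proves (1). Item (2) holds because $\Omega$ is stable under $X(\Gamma)$.

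For (3), we may assume $s\in R[H]$ and $t\in R[H']$. Suppose first that $H\neq H'$. We show that $\lambda(\iota(s)t)=0$, and the other side then vanishes by symmetry. There is nothing to prove unless $H'=H_0$. In that case choose $\psi\in X(\Gamma)$ with kernel $H$. Then $\psi\,\iota(s)=\iota(s)$, so $\iota(s)t$ is fixed by multiplication by $\psi$. Since $\psi|_{H_0}$ has order $\ell$, it permutes $\Omega$ in orbits of size $\ell$, and the total multiplicity is divisible by $\ell$.

If $H=H'\neq H_0$, both sides are zero. If $H=H'=H_0$, the invariance of $\Omega$ under conjugation gives
$$\lambda(\iota(s)t)=\sum_{g\in\Gamma/H_0}\lambda(s^gt)=\sum_{g\in\Gamma/H_0}\lambda(s\,t^{g^{-1}})=\lambda(\iota(t)s),$$
as required.
\end{Proof}

\begin{Lemma}\label{pairing}
There is a symmetric biadditive map $c:R\times R\rightarrow\Fl$ such that $c(R_0,R)=0$ and
\begin{equation}\label{formula}
c(x,\iota(s))=\lambda(xs)\qquad\mbox{for }x\in J,\ s\in S.
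\end{equation}
It induces a homomorphism $J\otimes_RJ\rightarrow\Fl$.
\end{Lemma}
\begin{Proof}
By Lemma \ref{lambda}, the form $(s,t)\mapsto\lambda(\iota(s)t)$ on $S$ is symmetric, and it vanishes when $\iota(s)\in R_0$. It therefore descends to $S/\iota^{-1}(R_0)\cong R/R_0$, and this defines $c$. The identity $c(x,\iota(s))=\lambda(xs)-d(x)\lambda(s)$ holds for $x\in R_0$, where both sides vanish, and for $x\in\iota(S)$ by definition. So it holds for all $x$, which gives (\ref{formula}).

It remains to check that $c(xr,y)=c(x,ry)$ for $x,y\in J$ and $r\in R$. If $r=\iota(s)$, both sides equal $\lambda(xys)$, by (\ref{formula}) and symmetry. If $r\in R_0$, write $y=y_0+\iota(t)$ with $y_0\in R_0$. Both sides then equal $\lambda(xrt)$.
\end{Proof}

\noindent{\bf Proof of Theorem \ref{nonzero}:}
Suppose that the map is zero. Then $c$ vanishes on $\kappa(I)$, so there is an additive map $f:I^2\rightarrow\Fl$ with
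\begin{equation}\label{primitive}
f(xy)=c(x,y)\qquad\mbox{for }x,y\in I.
\end{equation}
Embed $\Fl$ in the divisible group $\Q/\Z$, and extend $f$ to an additive map $I\rightarrow\Q/\Z$. Since $c$ vanishes on $R_0$, the function $\theta(\psi)=f(\psi-1)$ is a homomorphism on $X(\Gamma)$. Subtracting $\theta\circ\det$ from $f$ preserves (\ref{primitive}), so we may assume that
\begin{equation}\label{normalized}
f(I\cap R_0)=0.
\end{equation}

For $H$ of index $\ell$ and $\chi\in X(H)$, regarded as an element of the summand $R[H]$ of $S$, set
$$\varphi_H(\chi)=f(\iota(\chi-1))-\lambda(\chi-1).$$
We claim that $\varphi_H=0$. By (\ref{formula}) and (\ref{primitive}), the additive map $f\circ\iota-\lambda$ on $I_H$ vanishes on $I\cdot I_H$. Lemma \ref{linear} therefore shows that $\varphi_H$ is a homomorphism. It is invariant under conjugation by $\Gamma$, as $\iota$ and $\lambda$ are. It vanishes on characters which extend to $\Gamma$, by (\ref{normalized}) and the definition of $\Omega$. The product of the $\ell$ conjugates of $\chi$ does extend, being the restriction of $\det\Ind_H^{\Gamma}\chi$. Hence
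$$\varphi_H(\chi^{\ell})=\varphi_H\Big(\prod_{g\in\Gamma/H}\chi^g\Big)=0.$$
As $X(H)$ is divisible, the claim follows.

On the other hand, (\ref{heisenberg}) gives
$$\iota(\chi_0-1)-\iota(\chi_1-1)=\Ind_{H_1}^{\Gamma}1-\Ind_{H_0}^{\Gamma}1\in I\cap R_0 .$$
By (\ref{normalized}), we conclude that $\varphi_{H_1}(\chi_1)-\varphi_{H_0}(\chi_0)=\lambda(\chi_0-1)-\lambda(\chi_1-1)$. The right side is $1\in\Fl$, because $\chi_0\in\Omega$ and $H_1\neq H_0$. This contradicts the claim. \qed

\begin{Corollary}\label{free}
Each of $\pi_1(R[\Gamma]^{\wedge})$ and $\pi_1(\bK(k,\Gamma)^{\wedge})$ contains an element of order $\ell$.
\end{Corollary}
\begin{Proof}
Let $A$ be $R[\Gamma]$ or $\bK(k,\Gamma)$. By semisimplicity, the second is a wedge of copies of $\bK(k)$ indexed by the irreducible representations. So $\pi_1A$ is either $0$ or $R\otimes k^{\times}$, and is divisible. In view of Corollary \ref{divisible}, Proposition \ref{factor} applies. The image of $\kappa(I)$ in $\pi_1(A^{\wedge})$ is nonzero by Theorem \ref{nonzero}, and is torsion by Lemma \ref{torsion}. As $A^{\wedge}$ is $\ell$-complete, this torsion is $\ell$-primary.
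\end{Proof}

\section{$K$-theory of Kummer Towers}\label{kummer}

This section is needed only for Theorem \ref{positive}. Let $F$ be a geometric field and $G=G_F$, and abbreviate $A_H=\bK(k,H)$ for any profinite group $H$. We use two deep results, for which we refer to \cite{voevodsky} and \cite[Chapter VI, \S\S 1 and 4]{weibel}. Suslin's theorem gives $\pi_*(\bK(k)^{\wedge}_{\ell})=\Z_{\ell}[\beta]$, with $\beta$ in degree two. The norm residue theorem and the motivic spectral sequence, which degenerates for geometric fields, give isomorphisms
\begin{equation}\label{normresidue}
K^M_*(F)/\ell\cong H^*(G;\Fl),\qquad (K^M_*(F)/\ell)[\beta]\cong\pi_*(\bK(F)/\ell).
\end{equation}
The second is induced by products of units and the action of $\beta$.

Extension of scalars to $\overline F$, followed by Galois descent, defines a map of commutative $\bK(k)$-algebras $u_G:A_G\rightarrow\bK(F)$. For a commutative $k$-algebra $\cO$, put $\bM(\cO)=\Z\wedge_{\bK(k)}\bK(\cO)$. Since $\Z\wedge_{\bK(k)}A_G\simeq R[G]$, base change of $u_G$ gives $\overline u_G:R[G]\rightarrow\bM(F)$, and
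\begin{equation}\label{basechange}
\Fl\wedge_{R[G]}\overline u_G\simeq\Fl\wedge_{A_G}u_G.
\end{equation}
Both $\bK(F)$ and $\bM(F)$ have $\pi_0=\Z$, so $I_G$ annihilates their homotopy groups. Proposition \ref{formal}(3) now yields natural maps $A_G^{\wedge}\rightarrow\bK(F)^{\wedge}_{\ell}$ and $R[G]^{\wedge}\rightarrow\bM(F)^{\wedge}_{\ell}$. We define $\alpha_F$ and $\overline{\alpha}_F$ to be the induced maps on homotopy groups, using the following identification.

\begin{Lemma}
There is a natural isomorphism $\pi_*(\bM(F)^{\wedge}_{\ell})\cong K^M_*(F)^{\wedge}_{\ell}$.
\end{Lemma}
\begin{Proof}
Write $N_*$ for the left side. By Suslin's theorem, $\bM(F)/\ell$ is the cofibre of $\beta$ on $\bK(F)/\ell$. So the composite $K^M_*(F)/\ell\rightarrow N_*/\ell\hookrightarrow\pi_*(\bM(F)/\ell)$ is bijective by (\ref{normresidue}). It follows that $N_*$ has no $\ell$-torsion, and thus $N_*=\lim N_*/\ell^n$. It also follows, by induction on $n$, that $K^M_*(F)/\ell^n\cong N_*/\ell^n$.
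\end{Proof}

Choose elements $a_i$ representing a basis of $V=F^{\times}/F^{\times\ell}$, together with compatible $\ell$-power roots of them. Let $\cO=k[t_i^{\pm1}]$, with one variable for each $a_i$, and let $T\cong\prod_i\Z_{\ell}$ be the Galois group of $k[t_i^{\pm1/\ell^{\infty}}]$ over $\cO$. Our choices give a homomorphism $G\rightarrow T$, an equivariant map $k[t_i^{\pm1/\ell^{\infty}}]\rightarrow\overline F$, and therefore a commutative square
\begin{equation}\label{square}
\begin{CD}
A_T @>>> \bK(\cO)\\
@VVV @VVV\\
A_G @>{u_G}>> \bK(F).
\end{CD}
\end{equation}
By the fundamental theorem of $K$-theory, $\bK(\cO)$ is the free $\bK(k)$-module on the products of distinct classes $t_i\in K_1(\cO)$. On mod $\ell$ homotopy groups, $\bM(\cO)\rightarrow\bM(F)$ thus induces the symbol map
\begin{equation}\label{symbol}
\Lambda^*V\rightarrow K^M_*(F)/\ell,
\end{equation}
and $\bK(\cO)\rightarrow\bK(F)$ induces the same map with $\beta$ adjoined. The map (\ref{symbol}) is defined because $\{a,a\}=\{a,-1\}$ is divisible by $\ell$, and it is surjective.

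The next proof is Carlsson's localization argument from \cite{assembly}. A version of it also appears in \cite[Section 7]{CJ}.

\begin{Lemma}\label{tower}
Let $B$ be a commutative $A_T$-algebra such that $\ell$ and all $\chi-1$, for $\chi\in X(T)$, vanish in $\pi_0B$. Then $B\rightarrow B\wedge_{A_T}\bK(\cO)$ is an equivalence.
\end{Lemma}
\begin{Proof}
Comparing bases shows that $A_T$ and $\bK(\cO)$ are the coproducts, as commutative $\bK(k)$-algebras, of their one variable versions. So we may assume that there is a single variable $t$. Equivariant localization, d\'evissage and homotopy invariance \cite{thomason}, applied to the origin in $\Spec k[t^{1/\ell^n}]$, give cofibre sequences of $A_T$-modules
$$A_T\rightarrow A_T\rightarrow\bK(k[t^{\pm1/\ell^n}],T).$$
We take the colimit over $n$. The middle terms form a constant system, and the right hand terms have colimit $\bK(\cO)$ by Galois descent. On the left, the transition map is multiplication by the class of $k[t^{1/\ell^{n+1}}]/(t^{1/\ell^n})$. This is a sum of $\ell$ characters, and so is zero in $\pi_0B$. Hence $B\wedge_{A_T}-$ annihilates the colimit of the left hand terms.
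\end{Proof}

\begin{Corollary}\label{onto}
The maps $\alpha_F$ and $\overline{\alpha}_F$ are surjective.
\end{Corollary}
\begin{Proof}
Lemma \ref{tower} with $B=\Fl$ and Proposition \ref{formal} give $A_T^{\wedge}\simeq\bK(\cO)^{\wedge}_{\ell}$. By (\ref{square}), the image of $\alpha_F$ contains all products of the classes $a_i$ with powers of $\beta$. By (\ref{normresidue}), these generate the target modulo $\ell$. The cokernel is thus $\ell$-divisible and Ext-$\ell$-complete, so it is zero. The same argument applies to $\overline{\alpha}_F$, since base change as in (\ref{basechange}) gives $R[T]^{\wedge}\simeq\bM(\cO)^{\wedge}_{\ell}$.
\end{Proof}

The following dichotomy belongs to the theory of $\ell$-rigid fields (compare \cite{ware}). We include a proof.

\begin{Lemma}\label{dichotomy} Suppose that $G$ is a pro-$\ell$ group.
\begin{enumerate}
\item If $G$ is abelian, then $G\cong T$, and $\bK(\cO)\rightarrow\bK(F)$ is an equivalence mod $\ell$.
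\item If $G$ is not abelian, there is $a\in F$ such that $a$ and $1-a$ are linearly independent in $V$.
\end{enumerate}
\end{Lemma}
\begin{Proof}
By Kummer theory, $X(T)\rightarrow X(G)$ is bijective on elements killed by $\ell$. It is therefore injective, and it splits because $X(T)$ is divisible. So it is bijective, and $T$ is the abelianization of $G$. By (\ref{normresidue}), the map (\ref{symbol}) is the inflation $H^*(T;\Fl)\rightarrow H^*(G;\Fl)$. This proves (1).

If no element as in (2) exists, the Steinberg relations already hold in $\Lambda^2V$, and inflation is injective on $H^2$. For $N=\ker(G\rightarrow T)$, the five term exact sequence then gives $H^1(N;\Fl)^G=0$. As $G$ is pro-$\ell$, this forces $N=1$.
\end{Proof}

\begin{Proposition}\label{abelian}
If a Sylow pro-$\ell$ subgroup $P$ of $G$ is abelian, then $\alpha_F$ and $\overline{\alpha}_F$ are isomorphisms.
\end{Proposition}
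\begin{Proof}
Write $\Phi=\Fl\wedge_{A_G}-$. By (\ref{basechange}) and Proposition \ref{formal}(1), it suffices to show that $\Phi u_G$ is an equivalence.

We first treat $\Phi u_P$. Form the Kummer tower for the field $L=\overline F^P$, so that $P\cong T$ by Lemma \ref{dichotomy}. Any $\chi\in X(P)$ extends to an element $\chi'\in X(H)$ for some open $H\supseteq P$. The group $X(H)\cong(\overline F^H)^{\times}\otimes\Q_{\ell}/\Z_{\ell}$ is divisible, so Lemma \ref{linear} gives $\chi'-1\in\ell I_H+I_GI_H$. Thus $\chi-1$ vanishes in $\pi_0\Phi A_P=R[P]/J_GR[P]$. Lemma \ref{tower}, with $B=\Phi A_P$, and Lemma \ref{dichotomy}(1) now give
$$\Phi A_P\simeq\Phi\bK(\cO)\simeq\Phi\bK(L).$$

Next, $\Phi u_P$ is the filtered colimit of the maps $\Phi u_H$ over the open subgroups $H\supseteq P$. Restriction and induction, of linear and of semilinear representations, are $A_G$-linear and commute with the maps $u_G$ and $u_H$. Restriction followed by induction is multiplication by $\Ind_H^G1$, which acts on $\pi_*\Phi(-)$ as the unit $[G:H]$ of $\Fl$. An element of the kernel of $\pi_*\Phi u_G$ restricts to zero for some $H$, and so is zero. The same argument applies to the cokernel.
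\end{Proof}

\section{Proof of the Main Theorems}\label{final}

\noindent{\bf Proof of Theorem \ref{negative}:}
The element $a$ is not an $\ell$-th power, so it is transcendental over $k$. The maximal pro-$\ell$ extension of $k(a)$ unramified outside $0,1,\infty$ has Galois group $\Gamma$, the free pro-$\ell$ group of rank two \cite[XIII, Corollaire 2.12]{SGA}. Its Frattini quotient corresponds to the extension $k(a^{1/\ell},(1-a)^{1/\ell})$. By hypothesis and Kummer theory, $G_F$ maps onto this quotient, and hence onto $\Gamma$.

A Sylow pro-$\ell$ subgroup of $G_F$ also maps onto $\Gamma$. Lifting $\sigma$ and $\tau$ to it, we obtain a continuous section $\Gamma\rightarrow G_F$. By functoriality, $R[\Gamma]^{\wedge}$ is a retract of $R[G_F]^{\wedge}$, and $\bK(k,\Gamma)^{\wedge}$ is a retract of $\bK(k,G_F)^{\wedge}$. Item (1) now follows from Corollary \ref{free}.

For item (2), the divisible group $\mu_{\ell^{\infty}}$ splits off from $F^{\times}$, with a complement $U$ having no $\ell$-torsion. Since $K_0(F)=\Z$, both groups in question are isomorphic to $\lim U/\ell^n$, which is torsion free.

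Finally we verify the examples. If $F\neq k$ is finitely generated over $k$, it has two distinct normalized discrete valuations $v$ and $w$. By weak approximation there is an $a$ with $v(a)=1$ and $w(1-a)=1$. Then $v(1-a)=w(a)=0$, so $a$ and $1-a$ are independent. For the second example, take the fixed field of the image of a section $\Gamma\rightarrow G_{k(t)}$ as above. Its absolute Galois group is isomorphic to $\Gamma$ and maps onto the Frattini quotient, so $t$ and $1-t$ remain independent in it. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{positive}:}
Surjectivity is Corollary \ref{onto}. Condition (1) passes to open subgroups, so it implies (2) by Proposition \ref{abelian}. Condition (2) implies (3), because $K_1^M(E)^{\wedge}_{\ell}$ is torsion free.

Suppose that (1) fails, and let $L$ be the fixed field of a Sylow pro-$\ell$ subgroup. By Lemma \ref{dichotomy}(2), there is $a\in L$ such that $a$ and $1-a$ are independent modulo $\ell$-th powers in $L$. They are then independent in the finite extension $E=F(a)$ as well. Theorem \ref{negative} shows that (3) fails for this $E$. \qed

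\end{document}
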